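# For every prime p, p-groups are not determined by their integral cohomology rings

Claude

*Autonomous unpublished manuscript*

## Abstract.

We exhibit non-isomorphic groups of order $p^n$ with isomorphic integral cohomology rings for $p=2$ and all $n\ge6$, and for $p\ge5$ and all $n\ge4$. Together with earlier results, this gives for each prime the exact range of orders in which such pairs occur. For every prime, the number of groups of order $p^n$ that share one ring can grow exponentially with $n$. For odd $p$, arbitrarily many $p$-groups can share the whole cohomology spectrum.

## Introduction

We study three families of groups of order $p^n$. For $p=2$, $n\ge6$ and $r\in\{-1,3\}$, let
$$D(n,r)=\langle A,B\mid A^8=B^{2^{n-3}}=1,\ BAB^{-1}=A^r\rangle .$$
For $p$ odd, $n\ge4$ and $\epsilon$ prime to $p$, let
$$G(n,\epsilon)=\langle A,B,C\mid A^p=B^{p^{n-2}}=C^p=[B,C]=1,\ ABA^{-1}=BC^\epsilon,\ ACA^{-1}=CB^{p^{n-3}}\rangle .$$
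For any $p$, any $b\ge1$, $n\ge10b+7$ and $k>0$ prime to $p$, put $h=n-2b-2$ and let
$$K(n,b,k)=\langle X,W,V\mid X^{p^h}=W^{p^{b+2}}=V^{p^b}=[X,W]=1,\ VXV^{-1}=X^{1+kp^{h-b}},\ VWV^{-1}=W^{1+p^2}\rangle .$$

Leary [8] proved that for $p=3$ and $n\ge5$ the groups $G(n,1)$ and $G(n,-1)$ have isomorphic integral cohomology rings. Our main result (Corollary 11) is that non-isomorphic groups of order $p^n$ with isomorphic integral cohomology rings exist precisely when
$$p=2,\ n\ge6;\qquad\text{or}\qquad p=3,\ n\ge5;\qquad\text{or}\qquad p\ge5,\ n\ge4 .$$
The examples are the groups $D(n,r)$ and $G(n,\epsilon)$. The absence of smaller examples for $p=2,3$ is quoted from [8].

We go further in two directions. First, as $k$ varies the groups $K(n,b,k)$ fall into $(p-1)p^{b-1}$ isomorphism types, and all have the same integral cohomology ring, compatibly with Steenrod operations (Theorem 10). Second, for odd $p$ and $n\ge5$ the cohomology spectrum of $G(n,\epsilon)$ does not depend on $\epsilon$ (Theorem 8). The spectrum [1, 12] is the system formed by all the rings $H^*(G;\mathbf Z/m)$, $m\ge0$, with their coefficient maps and Bocksteins. The case $p=3$, $n=5$ answers a question in [8].

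For groups whose order is not a prime power, coincidences of cohomology rings go back to Alperin and Atiyah (see [3], page 86) and to Larson [6]. Yagita [16] computed the cohomology of $G(n,\epsilon)$ for $p\ge5$ (see also [4]) and found that the cohomology *groups* do not depend on $\epsilon$. The corresponding question for the rings is left open in [8]. Leary [9] gave $p$-groups with isomorphic cohomology groups for every $p$. The additive cohomology of split metacyclic groups such as $D(n,r)$ is due to Wall [15].

We use throughout the technique of Kropholler and Huebschmann, which treats $BG$ as a circle bundle over the classifying space of a one-dimensional Lie group [5, 7]. The first section contains three general lemmas, the second describes the groups, and the third computes their cohomology.

## Method.

Coefficients are integral unless shown. We put $\mathbf T=\mathbf R/\mathbf Z$ and identify $H^2(G)$ with $\mathrm{Hom}(G,\mathbf T)$. A bar denotes reduction mod $p$, and is sometimes omitted in products with mod-$p$ classes. The Bockstein from $\mathbf Z/m$ to $\mathbf Z$ coefficients is $\Delta$, so that $\Delta(fz)=\Delta(f)z$ for integral $z$. A *basis* of a finite abelian group is a set of generators for the summands in a decomposition into non-trivial cyclic groups.

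The first lemma is a counting form of exact sequences used by Lewis [10].

**Lemma 1.** *Let $\beta$ be a character of order $p$ of a finite $p$-group $G$, with kernel $P$. Let $f:R\to H^*(G)$ be a map of graded $\mathbf Z[\beta]$-modules that is bijective in degrees $0$ and $1$ and injective in degree $2$. Suppose that $f$ induces an injection $R/\beta R\to H^*(G)/\beta H^*(G)$, and that for all $j\ge2$*
$$|R^j/\beta R^{j-2}|\cdot|\ker(\beta|R^{j-1})|=|H^j(P)^G|\cdot|H^{j-1}(P)^G|.\tag{1}$$
*Then $f$ is an isomorphism.*

**Proof.** The circle bundle $EG\times_G\mathbf T$ over $BG$ with Chern class $\beta$ also fibres over the circle $\mathbf T/G$, with fibre $BP$. For a finite module over a cyclic group, the invariants and coinvariants have equal order. So the Gysin and Wang sequences show that (1) holds with $H^*(G)$ in place of $R$.

Suppose that $f$ is bijective below degree $j$ and injective in degree $j$. Each of the two groups on the left of (1) embeds in its analogue for $H^*(G)$, so both embeddings are bijective. The first shows that $f$ is onto in degree $j$. The second shows that $f$ is injective on $\beta R^{j-1}$, and hence in degree $j+1$. ∎

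The next lemma is a multiplicative counterpart of Lemma 4 of [9]. It uses cochains given by integer-valued polynomials, an idea found in [2] and [13].

**Lemma 2.** *Let $S$ be a space, let $\beta,\delta\in H^2(S)$, and let $m\ge2$. Let $E_k$ be the circle bundle over $S$ with Chern class $kp^{m+1}\delta-\beta$. For $j\le m$ there are isomorphisms of $H^*(S;\mathbf Z/p^j)$-algebras*
$$\phi:H^*(E_1;\mathbf Z/p^j)\to H^*(E_k;\mathbf Z/p^j).$$
*They commute with reductions, with the Bocksteins of coefficient sequences of $\mathbf Z/p^m$-modules, with Steenrod operations, and with pullback along any map $S'\to S$.*

*If $p^e$ annihilates $H^{\rm odd}(E_1)$ and $H^{\rm odd}(E_k)$, and $j\le m-e$, then $\phi$ maps the reductions of integral classes onto the reductions of integral classes.*

**Proof.** Take $S$ to be a simplicial set, fix normalised cocycles for $\beta$ and $\delta$, and put $\xi=kp^{m+1}\delta-\beta$. As a model for $E_k$, take the simplicial set whose $l$-simplices are the pairs $(x,y)$, where $x\in S_l$ and $y$ is a normalised integral 1-cochain on the standard $l$-simplex with coboundary $x^*\xi$. The coordinates $y_i=y(i-1,i)$ identify this set with $S_l\times\mathbf Z^l$. The simplicial operators act on the coordinates by affine maps. Their linear parts are independent of $k$, and their translation parts are independent of $k$ modulo $p^{m+1}$.

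Let $F_d$ be the cosimplicial group of cochains that are, for each $x$, integer-valued polynomials of degree at most $d$ in the $y_i$. We claim that for $d\ge1$ the inclusion $F_d\to C^*(E_k)$ is a quasi-isomorphism.

If $S$ is a point, the normalised complex of $F_d$ has as basis the products $\prod\binom{y_i}{l_i}$ with all $l_i\ge1$ and $\sum l_i\le d$. By Vandermonde's identity, it is the part of weight at most $d$ of the bar complex for $\mathrm{Ext}_{\mathbf Z[z]}(\mathbf Z,\mathbf Z)$. Its cohomology therefore has basis $1,y_1$, as required. If $S$ is a simplex, then $\xi$ is a coboundary, a translation identifies $E_k$ with $S\times K(\mathbf Z,1)$, and the Eilenberg–Zilber theorem applies. The general case follows by induction over skeleta, since both complexes turn colimits in $S$ into limits and inclusions into surjections. Both complexes are torsion-free, so the claim also holds modulo $p^j$.

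For $d\le p$ the coefficients of our polynomials lie in $\frac1{p!}\mathbf Z$. Hence the cosimplicial group $F_d/p^m$ is independent of $k$, and this defines $\phi$. The cup product maps $F_1\otimes F_1$ to $F_2$. The reduced powers (the squares, if $p=2$) are given by universal sums of $p$-fold products of faces of a cocycle [11], so they take cocycles of $F_1/p$ to $F_p/p$. The stated compatibilities follow.

For the last assertion, let $d_1\equiv d_k\pmod{p^m}$ be the two differentials on $F_1$, and let $d_1z=0$. If $z$ has even degree, write $d_kz=p^mw$ and $p^ew=d_kw'$, and set $z'=z-p^{m-e}w'$. If $z$ has odd degree, write $p^ez=d_1w$ and set $z'=p^{-e}d_kw$. In both cases $z'$ is an integral $d_k$-cocycle congruent to $z$ modulo $p^{m-e}$. The argument is symmetric in $1$ and $k$. ∎

Let $C^*(G)$ be the standard cochain complex. Call a cochain map *multiplicative* if it preserves $1$ and commutes with cup products up to homotopy. A multiplicative homotopy equivalence induces an isomorphism of cohomology spectra.

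Choose a basis of $H^{>0}(G)$. For each basis element $x$, of order $o(x)$, choose a class $x'$ with coefficients in $\mathbf Z/o(x)$ such that $\Delta x'=x$. Let $E(x)$ be the complex $\mathbf Zx'\to\mathbf Zx$ with $dx'=o(x)x$. Homotopy classes of maps $E(x)\to C^*(G)$ correspond to elements of $H^{|x|-1}(G;\mathbf Z/o(x))$. So our choices give a homotopy equivalence $\mathbf Z\oplus\bigoplus_x E(x)\to C^*(G)$.

**Lemma 3.** *Let $p$ be odd. Let $G_1,G_2$ be $p$-groups, each with an automorphism $\psi$ of order two. Suppose that in both groups $pH^{\rm odd}=0$ and $\psi$ acts on $pH^{2i}$ as $(-1)^i$. Let $\Phi:C^*(G_1)\to C^*(G_2)$ be a homotopy equivalence that preserves $1$, commutes with $\psi$ up to homotopy, and induces ring isomorphisms in integral and mod-$p$ cohomology. Then $\Phi$ is multiplicative.*

**Proof.** Choose the classes $x,x'$ for $G_1$ to be eigenvectors of $\psi$. Let $x,y$ be basis elements with $o(x)\le o(y)$. Then $E(x)\otimes E(y)$ is the sum of two complexes of the same kind as $E(x)$, with lower generators $x'\otimes y$ and $x'\otimes y'$. By commutativity of the cup product, it suffices to show that the classes
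$$D_1=\Phi(x'y)-\Phi(x')\Phi(y),\qquad D_2=\Phi(x'y')-\Phi(x')\Phi(y')$$
vanish in $H^*(G_2;\mathbf Z/o(x))$.

Both vanish mod $p$, so we may assume $o(x)>p$. Then $x$ and $y$ have even degrees $2i$ and $2j$, and eigenvalues $(-1)^i$ and $(-1)^j$. We have $\Delta(x'y)=xy$, so $\Delta D_1=0$. The reduction of $\Delta(x'y')$ is $\bar x\bar y'-\frac{o(y)}{o(x)}\bar x'\bar y$, so $\Delta D_2$ vanishes mod $p$. As it has odd degree, it is zero.

Thus $D_1$ and $D_2$ are reductions of integral classes, and these classes are divisible by $p$. Since $D_1$ has odd degree, it is zero. Since $D_2$ has degree $2(i+j-1)$, the map $\psi$ acts on it both as $(-1)^{i+j-1}$ and as $(-1)^{i+j}$. Hence $D_2=0$. ∎

## The groups $D(n,r)$, $G(n,\epsilon)$ and $K(n,b,k)$.

In $G=G(n,\epsilon)$ put $s=n-2$ and
$$M=\langle B,C\rangle\cong C_{p^s}\times C_p,\qquad P=\langle A,B^p,C\rangle,\qquad N=M\cap P .$$
The centre of $G$ is $\langle B^p\rangle$. Write $\sigma$ for the action of $A$ on $M$.

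**Proposition 4.** *The groups $D(n,-1)$ and $D(n,3)$ are not isomorphic. If $\epsilon$ is not a square mod $p$, then $G(n,1)$ and $G(n,\epsilon)$ are not isomorphic. If $K(n,b,k)\cong K(n,b,k')$, then $k\equiv k'\pmod{p^b}$.*

**Proof.** In $D(n,r)$ the centraliser of the derived subgroup is $\langle A,B^2\rangle$. For odd $j$ we have $(A^iB^j)^2=A^{i(1+r)}B^{2j}$. So the elements outside this centraliser have $2^{n-5}$ distinct squares if $r=-1$, and $2^{n-4}$ if $r=3$.

In $G(n,\epsilon)$ the centre has index $p^3$, so $M$ is the only abelian maximal subgroup. The endomorphism $(\sigma^l-1)^2$ of $M$ is multiplication by $l^2\epsilon p^{s-1}$. Hence $\epsilon$ modulo squares is an invariant.

In $K=K(n,b,k)$ put $U=\langle X,W\rangle$. A subgroup of order $p^j$ of $K/U$ has fixed subgroup of index $p^{2j}$ in $U$. Hence $U$ is the only abelian subgroup of its order. Let $\Omega\cong(\mathbf Z/p^{b+2})^2$ be the subgroup of $U$ killed by $p^{b+2}$. The coset $VU$ is the only one acting on $\Omega$ with determinant $1+p^2$. It acts on $U/[V,\Omega]\cong C_{p^h}\times C_{p^2}$ as the scalar $1+kp^{h-b}$, which determines $k$ modulo $p^b$. ∎

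The presentation of $P$ does not involve $\epsilon$. Let $\widetilde P$ be the central product of $P$ and $\mathbf T$ in which $B^p$ is identified with $1/p^{s-1}$, and put $\widetilde N=\mathbf T\times\langle C\rangle$. Let $Y$ be the automorphism of $\widetilde P$ that fixes $\widetilde N$ pointwise and sends $A$ to $CA$. Conjugation by $B^{-1}$ acts on $P$ as $Y^\epsilon$. So $G$-invariants and $G$-coinvariants of $H^*(P)$ are the same as those for $Y$, whatever $\epsilon$ may be.

The groups $K(n,b,k)$ lie in a single Lie group. Let $L=\langle W,V\rangle$, and define $\chi:L\to\mathbf T$ by $\chi(W)=0$ and $\chi(V)=-1/p^b$. Put
$$\Gamma=(\mathbf T\times L)\rtimes\langle g\rangle,\qquad g^{p^b}=1,\qquad g(z,l)g^{-1}=(z+\chi(l),l).$$
Let $\delta$ be the character that is multiplication by $p^b$ on $\mathbf T$ and vanishes on $L$ and $g$. Let $\beta$ be the character that vanishes on $\mathbf T\times L$ and sends $g$ to $1/p^b$. Take $X$ to be the product of $1/p^h\in\mathbf T$ and $g^k$. Then $X,W,V$ satisfy the relations of $K(n,b,k)$, and comparing orders gives
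$$\ker(kp^{h-2b}\delta-\beta)=K(n,b,k)\times C_k.\tag{2}$$
This kernel meets $\Gamma_0=\mathbf T\times\langle g\rangle$ in $\langle X\rangle\times C_k$.

## Cohomology.

We begin with the prime two.

**Theorem 5.** *Let $n\ge6$, $q=2^{n-3}$ and $c=q/8$. For both $r=-1$ and $r=3$, the graded-commutative ring $H^*(D(n,r))$ is generated by elements $t,x,y,d,e$ of degrees $2,2,3,4,5$, subject only to the relations*
$$qt=2x=2y=8d=8e=0,\qquad x^2=0,\qquad xy=4e,\qquad y^2=4c\,td,$$
$$xe=4c\,te,\qquad ye=c\,txd,\qquad e^2=4c\,td^2+c\,t^2xd .$$

**Proof.** Write $D=D(n,r)$. Let $t$ be the character with $t(A)=0$ and $t(B)=1/q$. Let $u,v\in H^1(D;\mathbf F_2)$ be dual to $B,A$ respectively. Then $\Delta u=4c\,t$ and $u^2=0$.

Since $r^q\equiv1\pmod{32}$, there are groups $C_{16}\rtimes C_q$ and $C_{32}\rtimes C_q$ in which $B$ acts as $r$. Let $w\in H^2(D;\mathbf F_2)$ classify the first as a central extension of $D$. The second shows that $w$ lifts to the coefficient module $\mathbf Z/4$ on which $B$ acts as $-1$. The class $v$ lifts to this module too, by the cocycle $A^iB^j\mapsto i$. The Bockstein for this module is $Sq^1+u$, so
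$$v^2=uv,\qquad Sq^1w=uw .$$
The restrictions of $v$ and $w$ generate $H^*(\langle A\rangle;\mathbf F_2)$. By the Leray–Hirsch theorem, $H^*(D;\mathbf F_2)$ is free over $\mathbf F_2[t,w]$ on $1,u,v,uv$.

Put $x=\Delta v$ and $y=\Delta w$, so that $\bar x=uv$ and $\bar y=uw$. Let $d$ be the second Chern class of the representation induced from the character of $\langle A,B^2\rangle$ with values $1/8$ on $A$ and $0$ on $B^2$. It restricts to a generator of $H^4(\langle A\rangle)$. The classes $v,w,x,d$ all vanish on $\langle B\rangle$.

Consider the integral spectral sequence of the normal subgroup $\langle A\rangle$. For $j>0$ and all $i\ge0$, the group $E_2^{i,2j}$ is $\mathbf Z/8$ if $j$ is even and $\mathbf Z/2$ if $j$ is odd. As a $\mathbf Z[t,d]$-module, $E_2$ is generated by $1,x,y$ and a generator of $E_2^{1,4}$. A differential on the last could only hit $xt^2$ or the bottom row. The first is impossible since $uvt^2$ is not a multiple of $\bar t^3$, and the second since the extension splits. So the sequence collapses. Let $e$ represent this generator.

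We have $8d\in\langle xt,t^2\rangle$ and $8e\in\langle yt\rangle$. Restriction to $\langle B\rangle$ and reduction mod 2 show that both are zero. Therefore
$$H^*(D)=\mathbf Z[t,d]/(qt,8d)\ \oplus\ \mathbf F_2[t,d]\{x,y\}\ \oplus\ (\mathbf Z/8)[t,d]\,e .$$

Restriction to $\langle A\rangle$ and $\langle B\rangle$, together with $Sq^1\bar d=0$, shows that $\bar d-w^2$ is a multiple of $uv$. Hence $u\bar d=uw^2$, $v\bar d=vw^2$ and $\bar d^2=w^4$.

Both $vw$ and $uvw$ are killed by $Sq^1$, so their images under $\Delta$ are divisible by 2 and killed by 2. Restriction to $\langle A\rangle$ and $\langle B\rangle$ gives $\Delta(vw)=4d$. The class $uvw$ is not in the span of $\bar d,\bar x\bar t,\bar t^2$, so $\Delta(uvw)$ is non-zero and equals $4e$.

Now $\Delta$ sends the basis $uw^2,\ vw^2,\ uwt,\ vwt,\ ut^2,\ vt^2$ of $H^5(D;\mathbf F_2)$ to
$$4c\,td,\quad xd,\quad 0,\quad 4td,\quad 4c\,t^3,\quad xt^2 .$$
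Its kernel is spanned by $uwt=\bar y\bar t$ and $uw^2+c\,vwt$. Adding $yt$ to $e$ if necessary, we may assume that $\bar e=uw^2+c\,vwt$.

The products are now as follows:
$$x^2=\Delta(uv^2)=0,\qquad xy=\Delta(uvw)=4e,\qquad y^2=\Delta(uw^2)=4c\,td,$$
$$xe=\Delta(\bar x\bar d+c\,uvwt)=4c\,te,\qquad ye=\Delta(\bar y\bar d+c\,v\bar dt)=c\,txd .$$
Finally, an integral class $z$ of degree $2i+1$ satisfies $z^2=\Delta Sq^{2i}\bar z$, by the coboundary formula for $z\smile_1z$. The Cartan formula gives $Sq^4\bar e=uw^4+c\,vw^2t^2$, and the expression for $e^2$ follows. The stated relations reduce every polynomial in the generators to the additive form found above, so there are no others. ∎

Now let $p$ be odd and $G=G(n,\epsilon)$. Let $\alpha$ be the character of $G$ that kills $M$ and sends $A$ to $1/p$. Let $\tau,\gamma$ be the characters of $M$ with
$$\tau(B)=1/p^s,\quad\tau(C)=0,\qquad\gamma(B)=0,\quad\gamma(C)=1/p .$$
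Their restrictions to $N$ extend to $\widetilde N$, with $\tau$ the projection to $\mathbf T$. The characters $\alpha$ and $\gamma$ extend to $\widetilde P$, vanishing on $\mathbf T$, with $\gamma(A)=0$.

In $H^*(G)$ define
$$\delta_i=\mathrm{Cor}_M^G(\tau^i)\ \ (1\le i<p),\qquad \eta_j=\mathrm{Cor}_M^G(\tau^{p-1}\gamma^j)\ \ (j\ge1),\qquad \zeta=c_p(\mathrm{Ind}_M^G\tau).$$
The same formulae, with $(\widetilde P,\widetilde N)$ in place of $(G,M)$, define classes in $H^*(\widetilde P)$ that we give the same names. By the double coset formula, classes with the same name agree on $P$.

In either ring put $g_{pa}=\zeta^a$ and $g_{pa+l}=\zeta^a\delta_l$ for $1\le l<p$. Let $m_i=0$ if $i\equiv1\pmod p$, let $m_i=2$ if $i\equiv0\pmod p$, and let $m_i=1$ otherwise.

**Proposition 6** (Leary [7], Theorem 2). *We have $H^*(\widetilde P)=\bigoplus_{i\ge0}\mathbf Zg_i\oplus I$, where $I$ is the ideal $(\alpha,\gamma)$ of $\mathbf F_p[\zeta,\alpha,\gamma]/(\alpha^p\gamma-\alpha\gamma^p)$. Moreover*
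$$\delta_1I=0,\qquad \delta_1g_{i-1}=p^{m_i}g_i,\qquad \gamma\delta_{p-1}=\alpha^{p-1}\gamma-\gamma^p .$$

The automorphism $Y$ fixes $\alpha$ and the $g_i$, and sends $\gamma$ to $\gamma+\alpha$. The forms of degree $i$ in $\alpha,\gamma$ make up one Jordan block if $i<p$. If $i\ge p$, they make up a free module generated by $\alpha^{i-p+1}\gamma^{p-1}$, plus a trivial module generated by $\eta_{i-p+1}=\gamma^{i-p+1}\delta_{p-1}$. So, with $a\ge0$ and $j,l\ge1$,
$$I^Y\text{ has basis }\ \zeta^a\alpha^l,\ \zeta^a\eta_j;\qquad I_Y\text{ has basis }\ \zeta^a\gamma^j,\ \zeta^a\alpha^l\gamma^{p-1}.\tag{3}$$
Let $w_i$ be their common dimension in degree $2i$.

The circle bundle $BP\to B\widetilde P$ has Chern class $p^{s-2}\delta_1$. Its Gysin sequence gives
$$H^{\rm even}(P)=\mathbf Z\oplus\bigoplus_{i\ge1}(\mathbf Z/p^{s-2+m_i})g_i\oplus I.\tag{4}$$
It also gives a $Y$-equivariant isomorphism of $H^*(\widetilde P)$-modules $\nu:I\to H^{\rm odd}(P)$ of degree one, inverse to integration over the fibre. Define
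$$\mu:I_Y\to H^{\rm odd}(G),\qquad \mu(t)=\mathrm{Cor}_P^G\,\nu(t).$$

**Theorem 7.** *Let $p$ be odd and $n\ge4$, with $(p,n)\ne(3,4)$. If $p=3$, multiply $\delta_2$ and $\zeta$ by suitable integers congruent to $1$ mod $3$. Then $H^{>0}(G(n,\epsilon))$ has a basis consisting of*

- *the $g_i$ for $i\ge1$, of order $p^{s-1+m_i}$;*
- *the $\zeta^a\alpha^l$ and $\zeta^a\eta_j$, of order $p$;*
- *the $\mu(t)$, of order $p$, where $t$ runs through the basis (3) of $I_Y$.*

*The products are given by*
$$\delta_i\delta_j=\begin{cases}p\delta_{i+j}&i+j<p,\\ p^2\zeta&i+j=p,\\ p\zeta\delta_{i+j-p}&p<i+j<2p-2,\\ p\zeta\delta_{p-2}-\eta_{p-1}&i=j=p-1,\end{cases}\qquad \delta_i\eta_j=\begin{cases}0&i<p-1,\\-\eta_{j+p-1}&i=p-1,\end{cases}$$
$$\alpha\delta_i=\alpha\eta_j=0,\qquad \eta_i\eta_j=-\eta_{i+j+p-1},\qquad x\mu(t)=\mu(xt),\qquad \mu(t_1)\mu(t_2)=0,$$
*where $x$ is any of $\alpha,\delta_i,\eta_j,\zeta$. In particular the ring does not depend on $\epsilon$.*

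**Proof.** We have $H^{\rm even}(M)=\mathbf Z[\tau,\gamma]/(p^s\tau,p\gamma)$, and
$$\sigma^k\tau=\tau+k\gamma+\tbinom k2\epsilon p^{s-1}\tau,\qquad \sigma^k\gamma=\gamma+k\epsilon p^{s-1}\tau .$$
Put $\theta=0$ if $p\ge5$, and $\theta=\epsilon3^{s-2}$ if $p=3$. Note that $\sum_{k<p}\binom k2=\binom p3$. Summing or multiplying over $k$, we find that the restrictions to $M$ are
$$\delta_i\mapsto p(1+i\theta)\tau^i\ \ (i<p-1),\qquad \delta_{p-1}\mapsto p(1+(p-1)\theta)\tau^{p-1}-\gamma^{p-1},$$
$$\eta_j\mapsto-\gamma^{j+p-1},\qquad \zeta\mapsto(1+p\theta)\tau^p-\tau\gamma^{p-1},\qquad\alpha\mapsto0 .$$

Clearly $p^s\delta_i=p\eta_j=0$. Also $p^{s+1}\zeta=\mathrm{Cor}(p^s\zeta|_M)=0$, and $p^{s-1}\delta_1=0$ because $\epsilon p^{s-1}\tau=(\sigma-1)\gamma$. So the listed elements have at most the stated orders.

Since $p\zeta|_M=p\tau^p$, Frobenius reciprocity gives the stated products of even classes when $p\ge5$. When $p=3$ it gives the same formulae, except that
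$$\delta_1^2=3(1+\theta)\delta_2,\qquad\delta_1\delta_2=9(1+\theta)\zeta,\qquad\delta_2^2=3(1+2\theta)\zeta\delta_1-\eta_2 .$$
Here $3\mid\theta$ and $3\theta\delta_1=0$. Replacing $\delta_2$ by $(1+\theta)\delta_2$ and $\zeta$ by $(1+\theta)^2\zeta$ yields the stated formulae.

Frobenius reciprocity also gives $x\mu(t)=\mu(xt)$, and
$$\mu(t_1)\mu(t_2)=\mathrm{Cor}_P^G\big(\nu(\Sigma t_1)\nu(t_2)\big),\qquad\text{where }\Sigma=\textstyle\sum_{k<p}Y^k .$$
We have $\Sigma I\subseteq(\alpha,\gamma)I$. The classes $\nu(\alpha)$ and $\nu(\gamma)$ have square zero, and $\alpha\nu(\gamma)=\gamma\nu(\alpha)$, so their product is killed by $\alpha$ and $\gamma$. Hence $\mu(t_1)\mu(t_2)=0$.

It remains to prove that the listed elements form a basis. Let $R$ be the graded group that has $1$ and these elements as a basis, with the stated orders. The character $\beta=p^{s-2}\delta_1$ has kernel $P$. Let it act on $R$ by $\beta g_{i-1}=p^{s-2+m_i}g_i$, and by zero on the other basis elements. Then $R\to H^*(G)$ is $\beta$-linear. It is injective in degree 2, by restriction to $M$. We check the remaining hypotheses of Lemma 1.

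By (3) and (4), restriction maps $R^{2i}/\beta R^{2i-2}$ isomorphically onto $H^{2i}(P)^G$.

In odd degrees, $\beta H^{\rm odd}(G)$ restricts to zero on both $M$ and $P$. So it suffices to show that $t=0$ in $I_Y$ whenever $\mu(t)$ vanishes on both subgroups. Write $t$ as a combination of the monomials in (3). We have $\mu(t)|_M=\mathrm{Cor}_N^M(\nu(t)|_N)$. The transfer from $\langle B^p\rangle$ to $\langle B\rangle$ is bijective on odd mod-$p$ cohomology, so by the Künneth theorem $\mathrm{Cor}_N^M$ is injective on $H^{\rm odd}(N)$. Hence $\nu(t)|_N=0$, and so $t|_{\widetilde N}=0$. This shows that no $\zeta^a\gamma^j$ occurs in $t$. Next, $\mu(t)|_P=\nu(\Sigma t)$, and $\Sigma(\zeta^a\alpha^l\gamma^{p-1})=-\zeta^a\alpha^{l+p-1}$. Hence $t=0$.

Finally, for $i\ge1$ the groups $R^{2i}/\beta R^{2i-2}$, $\ker(\beta|R^{2i})$ and $H^{2i}(P)^G$ all have order $p^{s-2+m_i+w_i}$. For $i\ge0$ the groups $R^{2i+1}$ and $H^{2i+1}(P)^G$ have order $p^{w_i}$, and $\beta$ kills $R^{2i+1}$. So (1) holds, and Lemma 1 applies. ∎

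**Remark.** The case $p=3$ is Leary's theorem ([8], Theorem 13 and Corollary 14), and the rescaling is essentially his. For $p\ge5$ the additive structure is due to Yagita [16].

**Theorem 8.** *Let $p$ be odd and $n\ge5$. There is a multiplicative homotopy equivalence $C^*(G(n,1))\to C^*(G(n,\epsilon))$. In particular these groups have isomorphic cohomology spectra.*

**Proof.** Let $\psi$ fix $A$ and invert $M$. It acts on $g_i$ as $(-1)^i$, so by Theorem 7 the hypotheses of Lemma 3 on the groups are satisfied. We choose classes $x'$ for the basis of Theorem 7, and show that the mod-$p$ ring has structure constants independent of $\epsilon$ in the basis $\{1,\bar x,\bar x'\}$.

Let $\alpha',\gamma'$ be the mod-$p$ classes of degree one with Bocksteins $\alpha,\gamma$. Put $\eta_j'=\mathrm{Cor}_M^G(\gamma'\tau^{p-1}\gamma^{j-1})$, and take
$$(\zeta^a\alpha^l)'=\zeta^a\alpha^{l-1}\alpha',\qquad(\zeta^a\eta_j)'=\zeta^a\eta_j' .$$

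Since $s\ge3$, there is a homomorphism $\lambda:P\to\mathbf F_p$ with $\lambda(B^p)=1$ and $\lambda(A)=\lambda(C)=0$. It is $Y$-invariant. For $f$ in $Q=H^*(\widetilde P;\mathbf F_p)$ put
$$\omega(f)=\mathrm{Cor}_P^G(\lambda f).$$
This map factors through $Q_Y$. Also $\omega(f_1)\omega(f_2)=0$, since $\omega(f_1)|_P=\lambda\Sigma f_1$ and $\lambda^2=0$.

For a monomial $t$ in the basis (3) of $I_Y$, obtain $t'\in Q$ by replacing one factor $\gamma$ by $\gamma'$. Integration over the fibre sends $\lambda t'$ to $\pm t'$, so $\nu(t)=\pm\Delta(\lambda t')$. We take $\mu(t)'=\pm\omega(t')$. Here and below, signs do not depend on $\epsilon$. We have $\Delta\lambda=p^{s-3}\delta_1$. Moreover $\bar\delta_1t'=0$, because its Bockstein $\delta_1t$ is zero and $H^{\rm odd}(\widetilde P)=0$. Hence $\overline{\mu(t)}=\pm\omega(\bar t)$.

Let $g_1'\in H^1(G;\mathbf Z/p^{s-1})$ have Bockstein $\delta_1$. Evaluating on $A$ and $B$ shows that $\bar g_1'=\omega(1)$. The reduction mod $p^{s-1}$ of any choice of $g_i'$ has the same Bockstein as $g_1'g_{i-1}$, namely $p^{m_i}g_i$. After altering $g_i'$ by an integral class, we may therefore assume that it reduces to $g_1'g_{i-1}$. Projecting onto an eigenspace, we may also assume $\psi g_i'=(-1)^ig_i'$. Then $\bar g_i'=\omega(\bar g_{i-1})$. All our classes $x'$ are now eigenvectors of $\psi$, with eigenvalues independent of $\epsilon$.

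The classes $\bar g_i$ $(i\ge0)$, $\bar t$ and $t'$ span $Q_Y$, by the exact sequence
$$0\to H^*(\widetilde P)/p\to Q\to I\to0 .$$
Up to sign, $\omega$ sends them to distinct members of our basis. So
$$H^*(G;\mathbf F_p)=S\oplus\omega(Q_Y),$$
where $\omega$ is injective on $Q_Y$, and $S$ is spanned by the $\bar g_i$, $\zeta^a\bar\alpha^l$, $\zeta^a\bar\eta_j$, $\zeta^a\alpha^{l-1}\alpha'$ and $\zeta^a\eta_j'$. Each of these spanning classes $z$ agrees on $P$ with a class $\tilde z\in Q$ independent of $\epsilon$, and $z\,\omega(f)=\pm\omega(\tilde zf)$. So only products within $S$ remain.

Products of even classes in $S$ are given by Theorem 7. The classes $\alpha$ and $\alpha'$ annihilate transfers from $M$, and $\alpha'^2=0$. By Frobenius reciprocity,
$$\delta_i\eta_j'=0\ \ (i<p-1),\qquad\delta_{p-1}\eta_j'=-\eta'_{j+p-1},\qquad\eta_i\eta_j'=-\eta'_{i+j+p-1}.$$
For the last product, let $v\in H^1(M;\mathbf F_p)$ have $v(B)=1$ and $v(C)=0$. Modulo $p$, the map $\sigma$ fixes $v$ and $\gamma$, and $\sigma\gamma'=\gamma'+\epsilon v$. Hence
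$$\eta_j'|_M=-\gamma'\gamma^{j+p-2}+\epsilon v\tau\gamma^{j+p-3},\qquad \eta_i'\eta_j'=\epsilon\,\mathrm{Cor}_M^G\big(\gamma'v(\zeta+\tau\gamma^{p-1})\gamma^{i+j+p-4}\big).$$
For $l\ge1$, both $\gamma'v\gamma^l$ and $\gamma'v\tau\gamma^l$ lie in the image of $\sigma-1$. Thus $\eta_i'\eta_j'=0$.

Let $\Phi$ be the homotopy equivalence that matches the classes $x'$ for $G(n,1)$ with those for $G(n,\epsilon)$. It commutes with $\psi$ up to homotopy, and we have shown that it induces ring isomorphisms in integral and mod-$p$ cohomology. Lemma 3 completes the proof. ∎

**Corollary 9.** *For odd $p$ and any $l\ge1$, there are $l+1$ pairwise non-isomorphic groups of order $p^{5l}$ with isomorphic cohomology spectra.*

**Proof.** Take $G(5,1)^i\times G(5,\epsilon)^{l-i}$ for $0\le i\le l$, with $\epsilon$ a non-square. By the Eilenberg–Zilber theorem, multiplicative equivalences pass to direct products. The factors have cyclic centre, so they are indecomposable. Proposition 4 and the Krull–Schmidt theorem then distinguish the groups. ∎

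We return to an arbitrary prime. The next construction resembles that of Alperin and Atiyah, with two cyclic $p$-groups of very different orders in place of groups of coprime orders.

**Theorem 10.** *Let $b\ge1$ and $n\ge10b+7$. The $(p-1)p^{b-1}$ pairwise non-isomorphic groups $K(n,b,k)$ have isomorphic integral cohomology rings. The isomorphisms are compatible with isomorphisms of mod-$p$ cohomology as algebras over the Steenrod algebra. They also commute with $z\mapsto\Delta(a\bar z)$ for every Steenrod operation $a$.*

**Proof.** Write $K_k=K(n,b,k)$ and $Z=\langle X\rangle$. Put $e=2b+2$ and $J=b+e$. Let $\rho$ denote restriction to $Z$, and let $\tau(X)=1/p^h$. Since $Z$ has index $p^e$, the kernel of $\rho$ is killed by $p^e$. In particular so is $H^{\rm odd}(K_k)$.

Extend $\tau$ to $U=Z\times\langle W\rangle$ by $\tau(W)=0$, and put $c_i=\mathrm{Cor}_U^{K_k}(\tau^i)$ for $i\ge1$. Then
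$$\rho(c_i)=\sum_{l<p^b}(1+kp^{h-b})^{il}\tau^i,$$
which is a unit multiple of $p^b\tau^i$.

Let $Z'$ be the subgroup of $Z$ of order $p^b$, which is central in $K_k$. Then $p^{h-b}c_i$ is the transfer of $\tau^i$ from $Z'\times\langle W\rangle$. This transfer factors through $Z'\times L$, where it equals $p^b\tau^i=0$. So $\rho$ maps $\langle c_i\rangle$ isomorphically onto $p^bH^{2i}(Z)$.

It follows that $p^bH^{2i}(K_k)\subseteq\langle c_i\rangle+\ker\rho$, and hence that $p^JH^{2i}(K_k)\subseteq\langle c_i\rangle$. Therefore the ring homomorphism
$$H^*(K_k)\longrightarrow H^*(K_k;\mathbf Z/p^J)\times H^*(Z)\tag{5}$$
is injective. Moreover
$$\rho\big(p^JH^{2i}(K_k)\big)\supseteq p^{J+b}H^{2i}(Z).\tag{6}$$

Apply Lemma 2 to $B\Gamma$ with $m=h-2b-1$, so that $m\ge J+b+e$. By (2), $E_k=B(K_k\times C_k)$. The factor $C_k$ affects neither the mod-$p^j$ cohomology, nor the reductions of integral classes, nor the odd integral cohomology. Identify the targets of (5) for $K_1$ and $K_k$, using $\phi$ on the first factor and the generator $\tau$ on the second. We claim that the two images coincide.

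Let $z\in H^{>0}(K_1)$. By Lemma 2, some $z_1\in H^*(K_k)$ reduces to $\phi(z)$ modulo $p^{J+b}$. The class $\tau$ is pulled back from $B\Gamma_0$. So naturality of $\phi$ for $B\Gamma_0\to B\Gamma$ gives $\rho(z_1)\equiv\rho(z)\pmod{p^{J+b}}$. By (6), we can add an element of $p^JH^*(K_k)$ to $z_1$ so that $\rho(z_1)=\rho(z)$. Then $z$ and $z_1$ have the same image under (5). The reverse inclusion follows in the same way. This gives a ring isomorphism compatible with $\phi$.

Finally, $\rho(z)$ is a polynomial in $\tau$, so $\Delta(a\bar z)$ vanishes on $Z$. Its reduction mod $p^J$ is the Bockstein of $a\bar z$ for the sequence $\mathbf Z/p^J\to\mathbf Z/p^{J+1}\to\mathbf F_p$, and this commutes with $\phi$. The injectivity of (5) gives the last assertion. ∎

**Corollary 11.** *There exist non-isomorphic groups of order $p^n$ with isomorphic integral cohomology rings if and only if $p=2$ and $n\ge6$, or $p=3$ and $n\ge5$, or $p\ge5$ and $n\ge4$.*

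**Proof.** Existence follows from Proposition 4 and Theorems 5 and 7.

For the converse, let $p$ be odd and $n\le3$. The group $H^2$ distinguishes the abelian groups from each other and from the non-abelian ones. The two non-abelian groups of order $p^3$ have $H^3=0$ and $H^3\cong(\mathbf Z/p)^2$ respectively [10].

The groups of order $81$ are distinguished by their integral cohomology groups ([8], Corollary 11). The groups of order $2$, $4$ and $8$ are distinguished by $H^2$ and $H^3$. That no two groups of order $16$, or of order $32$, have isomorphic integral cohomology rings is stated in [8], in the remarks after Corollaries 11 and 14. For order $32$ it is recorded there as a consequence of Rusin's calculations [14]. ∎

**Remarks.** We have not repeated the verification for orders $16$ and $32$. It is used only for the "only if" part of Corollary 11 at $p=2$.

Other coefficient rings: Theorem 8 does not cover order $p^4$, since the homomorphism $\lambda$ then fails to exist. We also do not know whether two non-isomorphic 2-groups can have isomorphic cohomology spectra.

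Cohomology operations: Theorem 8 treats all trivial coefficients but not the reduced powers. Theorem 10 treats the reduced powers, but its proof controls $\mathbf Z/p^j$ coefficients only for $j<h-2b$. We leave open whether the spectrum and the Steenrod operations together determine a $p$-group.
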